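\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Ver}{\mathcal{V}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Einstein warped products in codimension two:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification}:
53C25, 53C40, 53C42.}}

\begin{abstract}
Dajczer, Onti and Vlachos classified the complete Einstein
submanifolds of $\R^{n+2}$ of dimension $n\geq 5$ and non-constant
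curvature that are warped products of a surface and a space form.
We give a short elementary proof of their theorem. The method also
settles the case $n=4$, which they left open.
\end{abstract}

Consider a warped product $M^n=L^2\times_\varphi F^{n-2}(\varepsilon)$
of connected manifolds, where $\varphi$ is a smooth positive function
on the surface $L^2$ and the fiber has constant sectional curvature
$\varepsilon\in\{1,0,-1\}$. Suppose that $M^n$ is \emph{Einstein}, so
that $\Ric=\rho\<\,,\,\>$ for a constant $\rho$, and that its sectional
curvature is not constant. By a theorem of Cartan and Fialkow
\cite{Fi}, such a manifold is never a Euclidean hypersurface. Dajczer,
Onti and Vlachos \cite{DOV} found many local isometric immersions in
codimension two, and showed that for $n\geq 5$ completeness leaves
only the two families below.
\vspace{1ex}

\noindent{\it The Clifford tori.} For $\rho>0$, these are the products
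of round spheres
\be\label{clifford}
\Sf^2(1/\sqrt{\rho})\times\Sf^{n-2}(\sqrt{(n-3)/\rho})
\subset\R^3\times\R^{n-1}.
\ee

\noindent{\it The Generalized Schwarzschild metric.} Given $a>0$, let
$u(t)$ solve
\be\label{ode}
u''=\frac{n-3}{2}\,a^{n-3}u^{2-n},\quad u(0)=a,\quad u'(0)=0,
\ee
so that $u'^2=1-(a/u)^{n-3}$. The metric in question is that of
$\R^2\times_\varphi\Sf^{n-2}(1)$ where, in polar coordinates
$(t,\theta)$ on the base,
\be\label{schw}
\varphi=u(t)\quad\text{and}\quad
ds^2=dt^2+\big(u'(t)/u''(0)\big)^2d\theta^2.
\ee
Every immersion $h\colon\R^2\to\R^3$ with induced metric
$ds^2-d\varphi^2$ produces the \emph{$(n-2)$-rotational} isometric
immersion
\be\label{rot}
f(x,y)=(h(x),\varphi(x)y)\in\R^3\times\R^{n-1}.
\ee
Changing $a$ amounts to a homothety. With the normalization $a=(n-3)/2$
used in \cite{DOV} we have $u''(0)=1$, and $ds^2-d\varphi^2$ is the
metric of the surface of rotation $(\psi,u'\sin\theta,u'\cos\theta)$,
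where $\psi'^2=1-u'^2-u''^2$. Thus the maps \eqref{rot} are, up to
scale, exactly Examples 2 of \cite{DOV}.
\vspace{1ex}

Our aim is a short proof of the main result of \cite{DOV}, which reads
as follows.

\begin{theorem}\label{main}
Let $f\colon M^n=L^2\times_\varphi F^{n-2}(\varepsilon)\to\R^{n+2}$,
$n\geq 5$, be an isometric immersion. Assume that $M^n$ is complete,
simply connected and Einstein, and that its sectional curvature is not
constant. Then, up to a rigid motion of $\R^{n+2}$, either
\begin{itemize}
\item[(i)] $M^n$ is a Clifford torus and $f$ is the inclusion
\eqref{clifford}, or
\item[(ii)] $M^n=\R^2\times_\varphi\Sf^{n-2}(1)$ has the Generalized
Schwarzschild metric and $f$ is one of the immersions \eqref{rot}.
\end{itemize}
\end{theorem}

The only earlier proof known to us is the one in \cite{DOV}. It rests
on the local classification by Dajczer and Tojeiro \cite{DT} of the
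isometric immersions of warped products in codimension two. After the
other alternatives of that classification are excluded, $f$ is known to
be rotational on an open dense subset, and a theorem on the completeness
of umbilical leaves makes this global. The metric is then identified
by means of a rigidity theorem for compact bases, parabolicity and the
Omori--Yau maximum principle.

None of these results is used here. The new step is Lemma \ref{key}:
the Gauss equation at a single point already forces every vector
tangent to the fiber to be an eigenvector of all shape operators. One
integration then gives $f$ on the whole of $M^n$, and two convexity
arguments determine the metric. Besides the curvature formulas for
warped products and basic facts on geodesics, Killing fields and
umbilical submanifolds, we need only Myers' theorem and Liebmann's
theorem, by which an isometric immersion of a round $2$-sphere into
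$\R^3$ is congruent to the inclusion. The Appendix, which is not needed
for Theorem \ref{main}, extends it to $n=4$ and so solves the problem
posed in \cite{DOV}.

Several ingredients are borrowed. The intrinsic equations of Section 1
and their first integral are in Chapter 9 of Besse \cite{Be}, and the
rotational symmetry of the base goes back to Tashiro \cite{Ta}.
Examining the Gauss equation on the kernel of $\alpha(U,\cdot)$, where
$\alpha$ is the second fundamental form, is a device familiar from
Moore's flat bilinear forms \cite{Mo2}. The integration in Section 2 is
a simple instance of the decomposition theorems of Moore \cite{Mo1} and
N\"olker \cite{No}. That $\varphi$ is constant over a compact surface
is known \cite[Theorem 1.2]{CSW}; we prove it by adapting an argument
of Chen, Lu and Tian \cite{CLT} for Ricci solitons.

\section{Einstein warped products over a surface}

In this section $M^n=L^2\times_\varphi F^{n-2}(\varepsilon)$, $n\geq 4$,
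is Einstein and does not have constant sectional curvature. Let $\Hor$
and $\Ver$ be the distributions tangent to the base and to the fiber.
We write $Z=Z^h+Z^v$ accordingly, and set
$(Y\wedge Z)T=\<Z,T\>Y-\<Y,T\>Z$.

We use the standard formulas for warped products; see
\cite[Chapter 7]{ON}. If $K$ is the Gauss curvature of $L^2$, then
$\Ric=K\<\,,\,\>-(n-2)\varphi^{-1}\hess\varphi$ on $\Hor$. Hence
$\hess\varphi$ is a multiple of the metric, and we can define functions
$\mu,\nu$ on $L^2$ by
\be\label{munu}
\hess\varphi=-\mu\varphi\<\,,\,\>,\qquad
\|\n\varphi\|^2=\varepsilon-\nu\varphi^2.
\ee
For $X\in\Hor$, $U\in\Ver$ and any $Z$, the curvature tensor is then
given by
\be\label{curv}
R(X,Z)=X\wedge(KZ^h+\mu Z^v),\qquad
R(U,Z)=U\wedge(\mu Z^h+\nu Z^v),
\ee
and the Einstein condition becomes
\be\label{einstein}
K+(n-2)\mu=\rho=2\mu+(n-3)\nu.
\ee

\begin{proposition}\label{intrinsic}
There is a constant $c\neq 0$ such that
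\be\label{first}
\nu=\frac{\rho}{n-1}-c\varphi^{1-n},\qquad
\mu=\frac{\rho}{n-1}+\frac{n-3}{2}\,c\varphi^{1-n}.
\ee
Moreover, $K\nu\neq\mu^2$ on an open dense subset.
\end{proposition}

\begin{proof}
Differentiating the second equation in \eqref{munu}, and using the
first one and \eqref{einstein}, we get
$$
\varphi\n\nu=2(\mu-\nu)\n\varphi=(\rho-(n-1)\nu)\n\varphi.
$$
So $\varphi^{n-1}(\nu-\rho/(n-1))$ is a constant $-c$, and
\eqref{first} follows from \eqref{einstein}. If $c=0$, then
$K=\mu=\nu=\rho/(n-1)$ and the sectional curvature is constant. Thus
$c\neq 0$, and $\rho-(n-1)\mu$ has no zeros. By \eqref{einstein},
$$
(n-3)(K\nu-\mu^2)=(\rho-\mu)(\rho-(n-1)\mu).
$$
If this vanished on a connected open set, then $\mu=\rho$ there and
$\varphi$ would be constant there by \eqref{first}. Then \eqref{munu}
would give $\rho=\mu=0$, contradicting $\rho\neq(n-1)\mu$.
\end{proof}

\section{The local case}

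Let $f\colon M^n\to\R^{n+2}$ be an isometric immersion of a manifold as
in Section 1, with second fundamental form $\alpha$ and shape operators
$A_\xi$. Its Gauss equation is
$$
R(Y,Z)T=A_{\alpha(Z,T)}Y-A_{\alpha(Y,T)}Z.
$$

\begin{lemma}\label{key}
If $n\geq 5$, then at every point there is a normal vector $\eta$ such
that
\be\label{umb}
\alpha(U,Z)=\<U,Z\>\eta\quad\text{for all }U\in\Ver
\text{ and }Z\in TM.
\ee
\end{lemma}

\begin{proof}
The assertion is that every shape operator restricts to a multiple of
the identity on $\Ver$. This is a closed condition, so by Proposition
\ref{intrinsic} we may work at a point where $K\nu\neq\mu^2$. It
suffices to show that each unit vector $U\in\Ver$ is an eigenvector of
all shape operators. In other words, we want the space
$$
E=\R U+\{A_\xi U:\xi\text{ normal}\}
$$
to be a line. Let $N=\{\xi:A_\xi U\in\R U\}$. As the codimension is
two, $\dim E+\dim N=3$.

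If $Y\in E^\perp$, then $\<U,Y\>=0$ and $\alpha(U,Y)=0$. Computing
$R(U,Z)Y$ from the Gauss equation and from \eqref{curv} therefore gives
\be\label{star}
A_{\alpha(Y,Z)}U=\<\mu Y^h+\nu Y^v,Z\>U
\quad\text{for all }Y\in E^\perp,\ Z\in TM.
\ee
In particular, $\alpha(Y,Z)\in N$.

Suppose that $\dim E=3$, so that $N=0$. Take $0\neq Y\in E^\perp$. Then
$\alpha(Y,\cdot)=0$, and the Gauss equation gives $R(X,Y)=0$ for all
$X$. Choosing $0\neq X\in\Hor$ orthogonal to $Y$, we obtain from
\eqref{curv} and \eqref{star} that
$$
KY^h+\mu Y^v=0,\qquad \mu Y^h+\nu Y^v=0.
$$
Since $K\nu\neq\mu^2$ this forces $Y=0$, a contradiction.

Suppose that $\dim E=2$. Then $N$ is spanned by a unit vector $\xi$,
say with $A_\xi U=\kappa U$, and \eqref{star} becomes
\be\label{starstar}
\kappa\,\alpha(Y,Z)=\<\mu Y^h+\nu Y^v,Z\>\xi
\quad\text{for all }Y\in E^\perp,\ Z\in TM.
\ee
Now $E^\perp$ is a hyperplane of $U^\perp=\Hor\oplus(\Ver\cap U^\perp)$,
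and both summands have dimension at least two because $n\geq 5$. Hence
$E^\perp$ contains unit vectors $X\in\Hor$ and $W\in\Ver$, and these
satisfy
$$
\kappa\,\alpha(X,Z)=\mu\<X,Z\>\xi,\qquad
\kappa\,\alpha(W,Z)=\nu\<W,Z\>\xi.
$$
As $\mu$ and $\nu$ are not both zero, $\kappa\neq 0$. Take a unit
$Z\in\Hor$ orthogonal to $X$ and put $\ell=\<A_\xi Z,Z\>/\kappa$. The
Gauss equation for the planes spanned by $X,Z$ and by $W,Z$ gives
$K=\mu\ell$ and $\mu=\nu\ell$. Thus $K\nu=\mu^2$, again a contradiction.
\end{proof}

The next result requires no completeness and holds on all of $M^n$;
compare \cite[Theorem 9]{DOV}.

\begin{theorem}\label{local}
If $n\geq 5$, then $\nu\geq 0$, $\varepsilon=1$ and, up to a rigid
motion,
$$
f(x,y)=(h(x),\varphi(x)j(y))\in\R^3\times\R^{n-1}.
$$
Here $j\colon F^{n-2}\to\Sf^{n-2}(1)$ is a local isometry, and
$h\colon L^2\to\R^3$ satisfies $\<dh,dh\>=ds^2-d\varphi^2$, where $ds^2$
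is the metric of $L^2$.
\end{theorem}

\begin{proof}
By \eqref{umb} and the Gauss equation, $\nu=\|\eta\|^2\geq 0$. If
$\varepsilon=\nu\varphi^2+\|\n\varphi\|^2$ were not positive, then $\nu$
and $\n\varphi$, and hence $\mu$, would vanish identically. Proposition
\ref{intrinsic} excludes this, so $\varepsilon=1$.

Let $X$ and $U$ be lifts of vector fields on $L^2$ and $F^{n-2}$. Since
$\n_XU=(X\varphi/\varphi)U$ and $\alpha(X,U)=0$, we have
$X(Uf)=(X\varphi/\varphi)Uf$. This says that $Uf/\varphi$ does not
depend on $x\in L^2$. Fix $x_0$ and let $j=f(x_0,\cdot)/\varphi(x_0)$,
which is an isometric immersion of $F^{n-2}$. Then $U(f-\varphi j)=0$,
and so
\be\label{split}
f(x,y)=h(x)+\varphi(x)j(y)
\ee
for some map $h\colon L^2\to\R^{n+2}$.

The fibers of a warped product are umbilical, so \eqref{umb} shows that
$j$ is umbilical. As $\varepsilon=1$, its image is an open part of a
round $(n-2)$-sphere of radius one, with center $q$ say. Replacing $j$
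by $j-q$ and $h$ by $h+\varphi q$, we may assume that this is the unit
sphere of a linear subspace $\R^{n-1}$. Then
$$
0=\<Xf,Uf\>=\varphi\<Xh,Uj\>.
$$
As $y$ and $U$ vary, the vectors $Uj$ span $\R^{n-1}$. So the component
of $h$ in $\R^{n-1}$ is constant, and a translation removes it. Finally,
$\|X\|^2=\|Xf\|^2=\|Xh\|^2+(X\varphi)^2$.
\end{proof}

\section{The complete case}

\begin{proof}[Proof of Theorem \ref{main}]
Both factors of $M^n$ are complete and simply connected. Thus the map
$j$ in Theorem \ref{local} is an isometry, which we use to identify the
fiber with $\Sf^{n-2}(1)$. Then $f(x,y)=(h(x),\varphi(x)y)$, and it
remains to find $L^2$ and $\varphi$. By \eqref{munu} and \eqref{first},
\be\label{P}
\|\n\varphi\|^2=P(\varphi),\qquad
\hess\varphi=\lambda(\varphi)\<\,,\,\>,
\ee
where
$$
P(s)=1-\frac{\rho s^2}{n-1}+cs^{3-n},\qquad
\lambda(s)=\frac{P'(s)}{2}=-\frac{\rho s}{n-1}-\frac{n-3}{2}\,cs^{2-n}.
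$$
Orient $L^2$ and let $J$ be the rotation by $\pi/2$. The covariant
derivative of $J\n\varphi$ is $\lambda(\varphi)J$, so $J\n\varphi$ is a
Killing field. Its flow $\Phi_\tau$ is defined for all $\tau\in\R$. It
fixes each critical point $p$ of $\varphi$ and rotates $T_pL$ by the
angle $\tau\lambda(\varphi(p))$.
\vspace{1ex}

\noindent\emph{Case $\rho>0$.} By Myers' theorem $M^n$ is compact, and
hence so is $L^2$. Let $a=\min\varphi$ and $b=\max\varphi$. By \eqref{P}
we have $P(a)=P(b)=0$ and $\lambda(a)\geq 0\geq\lambda(b)$. An isometry
is determined by its value and differential at one point, so
$$
\tau\lambda(a)\in2\pi\mathbb{Z}\iff\Phi_\tau=\mathrm{id}
\iff\tau\lambda(b)\in2\pi\mathbb{Z}.
$$
Hence $\lambda(a)=-\lambda(b)$, and therefore
$$
\int_a^b\lambda(s)\,ds=\frac{P(b)-P(a)}{2}=0
=(b-a)\frac{\lambda(a)+\lambda(b)}{2}\,.
$$
Since $c\neq 0$, the function $\lambda$ is strictly convex or strictly
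concave. If $a<b$, its graph over $(a,b)$ would lie strictly on one side
of the chord, contradicting this equality. Thus $\varphi$ is constant.
Then $\mu=0$, and \eqref{einstein} gives $K=\rho$ and
$\varphi^{-2}=\nu=\rho/(n-3)$. So $L^2=\Sf^2(1/\sqrt{\rho})$ and $h$ is
an isometric immersion of it into $\R^3$. Liebmann's theorem now gives
$(i)$.
\vspace{1ex}

\noindent\emph{Case $\rho\leq 0$.} From $\nu\geq 0$, $c\neq 0$ and
\eqref{first} we get $c<0$. Hence
$$
\hess(\varphi^{n-1})\geq(n-1)\varphi^{n-2}\lambda(\varphi)\<\,,\,\>
\geq\frac{(n-1)(n-3)}{2}\,|c|\,\<\,,\,\>.
$$
So $\varphi^{n-1}$ grows at least quadratically along the geodesics
issuing from a given point, uniformly in their direction. As $L^2$ is
complete, $\varphi$ is unbounded and attains its minimum $a>0$ at some
point $o$. Letting $\varphi\to\infty$ in \eqref{first}, we see that
$\nu\geq 0$ forces $\rho=0$. Then $P(a)=0$ gives $c=-a^{n-3}$.

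By \eqref{P}, the restriction of $\varphi$ to any unit speed geodesic
from $o$ solves \eqref{ode}. That is, $\varphi(\exp_o tv)=u(t)$ for all
unit $v\in T_oL$. Applying this to minimizing geodesics gives
$\varphi=u(d(o,\cdot))$. Since $u$ is strictly increasing on
$[0,\infty)$, it follows that $d(o,\exp_o tv)=t$ for all $t\geq 0$.
Hence $o$ has no cut points and $\exp_o$ is a diffeomorphism. In geodesic
polar coordinates $(t,\theta)$ about $o$ the isometry $\Phi_\tau$ adds
$\tau\lambda(a)=\tau u''(0)$ to $\theta$, so
$J\n\varphi=u''(0)\partial_\theta$. Taking lengths yields
$\|\partial_\theta\|=u'(t)/u''(0)$. This is \eqref{schw}, and $(ii)$
holds.
\end{proof}

\section{Appendix}

For $n=4$ the metric in $(ii)$ is the Riemannian Schwarzschild metric;
see \cite{DuT} and \cite{GZ} for its standard embedding in $\R^6$. In
this dimension we also use Hilbert's theorem that no complete surface of
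constant negative curvature admits an isometric immersion into $\R^3$.

\begin{theorem}\label{four}
Theorem \ref{main} also holds for $n=4$.
\end{theorem}

\begin{proof}
The assumption $n\geq 5$ was used only to find the vector $W$ in the
proof of Lemma \ref{key}. So it is enough to show that either
\eqref{umb} holds everywhere or $f$ is as in $(i)$.

We return to that proof, at a point where $K\nu\neq\mu^2$. As before,
$\dim E\neq 3$. We claim that $E^\perp=\Hor$ whenever $\dim E=2$. The
plane $E^\perp$ has an orthonormal basis $X,Y$ with $X\in\Hor$. Suppose
that $Y^v\neq 0$. We also have $Y^h\neq 0$, since otherwise $W=Y$ gives
the earlier contradiction. By \eqref{starstar},
$\kappa A_\xi Y=\mu Y^h+\nu Y^v\neq 0$. Hence $\kappa\neq 0$, and
\eqref{starstar} also gives $\alpha(X,X)=(\mu/\kappa)\xi$ and
$\alpha(X,Y)=0$. Therefore
$$
KY^h+\mu Y^v=R(Y,X)X=A_{\alpha(X,X)}Y
=\frac{\mu}{\kappa^2}(\mu Y^h+\nu Y^v).
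$$
Thus $K=\mu\ell$ and $\mu=\nu\ell$ with $\ell=\mu/\kappa^2$, so
$K\nu=\mu^2$. This contradiction proves the claim. It follows that
$E\subset\Ver$ for every $U$, and by continuity $\alpha(\Hor,\Ver)=0$
on all of $M^4$.

Assume that $\varphi$ is constant. Then $\mu=0$ and $K=\nu=\rho\neq 0$.
Formula \eqref{split} holds, since its proof only used
$\alpha(\Hor,\Ver)=0$, and it gives $\<Xh,Uj\>=0$. So $h$ and
$\varphi j$ are isometric immersions of complete simply connected
surfaces of curvature $\rho$ into orthogonal affine subspaces of
$\R^6$. The surfaces are not flat, so both subspaces have dimension
three. The theorems of Hilbert and Liebmann now give $(i)$.

Assume that $\varphi$ is not constant. Then the Killing field
$J\n\varphi$ is nonzero, so it vanishes on no open set. By
\eqref{first} and \eqref{einstein}, neither $\mu$ nor $K$ is constant on
an open set. If \eqref{umb} fails somewhere, it therefore fails on an
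open set on which $\mu\neq 0$ and $K\nu\neq\mu^2$. At each point of this
set some $U$ has $\dim E=2$. By the claim and \eqref{starstar} we then
have $\kappa\neq 0$ and $\alpha=(\mu/\kappa)\<\,,\,\>\xi$ on
$\Hor\times\Hor$. The leaves $L^2\times\{y\}$ are totally geodesic in
$M^4$, so on this set $f$ maps them to umbilical surfaces of $\R^6$.
Such surfaces have constant Gauss curvature, a contradiction.
\end{proof}

\end{document}
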